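\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{eucal}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\map}{\mathsf{map}}
\DeclareMathOperator{\fib}{\mathsf{fib}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}
\DeclareMathOperator*{\holim}{\mathsf{holim}}
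\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\Ifr}{\mathfrak{I}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cpt}{\mathsf{c}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Mod}[1]{\mathsf{Mod}\mbox{-}#1}
\newcommand{\lMod}[1]{#1\mbox{-}\mathsf{Mod}}
\newcommand{\Disc}[1]{#1\mbox{-}\mathsf{Discr}}
\newcommand*{\Perp}[1]{{}^{\perp_{#1}}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Ind}{\mathsf{Ind}}

\title{The finite type problem for silting objects}
\author{Claude}
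\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tilting modules and bounded silting complexes are known to be of finite type. We determine what remains of this theorem for arbitrary silting objects. In a compactly generated stable $\infty$-category, every silting class is of countable type and definable. Finite type, on the other hand, fails: it does so for a silting object in the derived category of a ring, and for a decent tilting object in the derived category of a ringoid. Its role in the silting--cosilting duality is taken over by a finiteness property of hearts. Namely, character duality matches the smashing co-t-structures with those homotopically smashing t-structures of the dual category whose heart is locally finitely presented. We deduce that the character dual of every silting object is a cosilting object, that its heart consists of the discrete modules over the topological endomorphism ring, and that a bounded cosilting complex is of cofinite type precisely when its heart is locally finitely generated.
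\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The structure theory of infinitely generated tilting modules rests on the finite type theorem: however large a tilting module is, its tilting class is the $\Ext$-orthogonal of a set of modules admitting finite resolutions by finitely generated projectives. The theorem was reached in stages. Šťovíček and Trlifaj \cite{ST07} showed that countably presented modules suffice, Bazzoni and Herbera \cite{BH08} used Mittag-Leffler conditions to obtain definability and to settle the case of projective dimension one, and Bazzoni and Šťovíček \cite{BS07} completed the proof by an induction on the projective dimension. It is this result which ties tilting modules to cotilting modules and to the model theory of modules, and which makes their classification possible.

Tilting modules have since become a special case of the silting objects in triangulated categories, introduced by Psaroudakis and Vitória \cite{PV18} and by Nicolás, Saorín, and Zvonareva \cite{NSZ19}; see \cite{AH19} for an overview. A silting object $T$ is of \emph{finite type} if its silting class $T\Perp{>0}$ is the orthogonal of a set of compact objects. Marks and Vitória \cite{MV18} proved this for bounded silting complexes over a ring, by translating them into tilting modules over another ring. Without boundedness there is no such translation and no projective dimension to induct on. To our knowledge, it has not been known whether a general silting object is of finite type, whether its silting class is at least definable, or even whether its character dual $T^+$ is cosilting. Accordingly, finite type appears as a hypothesis in the silting--cosilting duality of Angeleri Hügel and Hrbek \cite[Theorem 3.3]{AHH21} and in the work built on it, such as \cite{BHM,HNS}.

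The same boundary is visible in Hrbek's topological Morita theory \cite{Hrb22}, which is our starting point. There, the heart of a \emph{decent} tilting object of any compactly generated triangulated category is identified with the category of contramodules over a topological endomorphism ring $\Sfr$. The cotilting half of the theory says that $T$ is decent if and only if $T^+$ is cotilting, and that the heart of $T^+$ then consists of the discrete $\Sfr$-modules. This half depends on the finite type theorem, and is obtained only for bounded complexes over a ring.

In this paper we settle the finite type problem for silting objects. Of the three stages recalled above, countable type and definability hold in every compactly generated triangulated category which comes from a stable $\infty$-category. Finite type is false, already in the derived category of a ring. Nevertheless, the duality theory extends to all silting objects.

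In Section 2, we show that any torsion pair whose right hand class is closed under directed colimits is generated by colimits of sequences of compact objects, and that its right hand class is definable (Theorem~\ref{countable}). This covers every silting class (Corollary~\ref{silting-def}). For t-structures, results of this kind are due to Krause \cite{Kr00,Kr05} in the stable case, and to Laking \cite{Lak20} and Saorín and Šťovíček \cite{SS23} in general. Silting objects lead instead to co-t-structures, whose approximation triangles are not functorial. For these, generation by a set was shown by Bondarko \cite{Bon22}. The module-theoretic counterpart is the countable telescope theorem of Šaroch and Šťovíček \cite{SaSt08,Sar18}. In contrast with these papers and with \cite{ST07}, our argument does not use singular compactness. We approximate a whole diagram of compact objects at once, and read off all the required filtrations from a single nullhomotopy.

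Section 3 identifies the property which replaces finite type. Writing $\Tcal^\vee$ for the dual category of $\Tcal$, we show in Corollary~\ref{bijection} that character duality gives a bijection
$$\left\{\begin{array}{c}\text{Smashing}\\ \text{co-t-structures in $\Tcal$}\end{array}\right\}\stackrel{1-1}{\longleftrightarrow}\left\{\begin{array}{c}\text{Homotopically smashing t-structures in $\Tcal^\vee$}\\ \text{with a locally finitely presented heart}\end{array}\right\}.$$
For compactly generated torsion pairs, the duality is that of Šťovíček and Pospíšil \cite{SP16}, and the local finite presentability of the heart is a theorem of Saorín and Šťovíček \cite{SS23}.

In Section 4, we deduce that $T^+$ is cosilting for every silting object $T$, and that its heart is always the category of discrete $\Sfr$-modules (Theorem~\ref{discrete}). Furthermore, $T$ is decent if and only if $T^+$ is cotilting (Theorem~\ref{decent}). There is also a consequence for the bounded theory: a cosilting complex over a ring is of cofinite type if and only if its heart is locally finitely generated (Corollary~\ref{bounded}).

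The counterexamples occupy Section 5. Over any field, we construct a decent tilting object which is not of finite type in the derived category of a ringoid (Theorem~\ref{ex-ringoid}). Koszul duality then turns it into a silting object which is not of finite type in the derived category of a unital algebra of countable dimension (Theorem~\ref{ex-ring}).

\section{Torsion pairs of countable type}
\subsection{Compactly generated categories}
Throughout, $\Tcal = \Ind(\Tcal^\cpt)$ is a compactly generated stable $\infty$-category \cite{HTT,HA}, for example the derived category of a ring, a ringoid, or a dg category. We write $\Hom$, $\Map$, and $\map$ for the morphism groups of its triangulated homotopy category, the mapping spaces, and the mapping spectra, respectively. Diagrams and colimits are meant in the $\infty$-categorical sense, and $Y/X$ denotes the cofibre of a given map $X \to Y$. Every object is a colimit of compact objects indexed by a directed poset, see \cite[\S 5.3.1]{HTT}. We call an object \emph{countable} if it is the colimit $W$ of a sequence $F_0 \to F_1 \to \cdots$ of compact objects. Such objects form a set up to isomorphism, and for each $X \in \Tcal$ we have the Milnor sequence
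\begin{equation}\label{milnor}
0 \to {\varprojlim}^1 \Hom(F_n,X[-1]) \to \Hom(W,X) \to \varprojlim \Hom(F_n,X) \to 0.
\end{equation}
An inverse system is \emph{pro-zero} if each of its terms receives a zero transition map. A tower $(A_n)$ in an abelian category is \emph{Mittag-Leffler} if for each $n$ the images of $A_m \to A_n$ are eventually constant. For towers of abelian groups, this implies the vanishing of $\varprojlim^1$.

For a class $\Ccal$ of objects and a set $I$ of integers, $\Ccal\Perp{I}$ consists of all $X$ with $\Hom(C,X[i]) = 0$ for $C \in \Ccal$ and $i \in I$, and $\Perp{I}\Ccal$ of all $X$ with $\Hom(X,C[i]) = 0$. A subcategory is \emph{definable} if it has the form
\begin{equation}\label{definable}
\{X \in \Tcal \mid \Hom(f,X) = 0 \text{ for all } f \in \Phi\}
\end{equation}
for a set $\Phi$ of maps in $\Tcal^\cpt$. Definable subcategories are closed under products, coproducts, and directed colimits. The smallest one containing $\Ccal$ is denoted by $\Def(\Ccal)$.

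\subsection{Torsion pairs}
A \emph{torsion pair} is a pair $(\Wcal,\Ucal)$ with $\Wcal = \Perp{0}\Ucal$ and $\Ucal = \Wcal\Perp{0}$ such that each $X \in \Tcal$ lies in a triangle $W \to X \to U \to W[1]$ with $W \in \Wcal$ and $U \in \Ucal$. It is a \emph{t-structure} if $\Ucal[-1] \subseteq \Ucal$, and a \emph{co-t-structure} if $\Ucal[1] \subseteq \Ucal$. It is \emph{smashing} if $\Ucal$ is closed under coproducts, and \emph{homotopically smashing} if $\Ucal$ is closed under directed colimits. For co-t-structures the last two notions agree. Indeed, $\Ucal$ is then closed under cofibres, and all colimits can be built from cofibres and coproducts.

We need the following standard forms of Eklof's lemma and of the small object argument.

\begin{lemma}\label{eklof}
\begin{enumerate}
\item[(i)] Let $(X_\alpha)_{\alpha \leq \lambda}$ be a continuous well-ordered chain in $\Tcal$ and let $U \in \Tcal$. If $X_0$ and all $X_{\alpha+1}/X_\alpha$ belong to $\Perp{0}U$, then so does $X_\lambda$.
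\item[(ii)] For any set $\Scal$ of objects, $(\Perp{0}(\Scal\Perp{0}),\Scal\Perp{0})$ is a torsion pair.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: The spaces $\Map(X_\alpha,U)$ form a continuous inverse chain which starts with a connected space. Each non-empty fibre of $\Map(X_{\alpha+1},U) \to \Map(X_\alpha,U)$ is equivalent to $\Map(X_{\alpha+1}/X_\alpha,U)$, and so is connected. Given a map $X_\lambda \to U$, any nullhomotopy of its restriction to $X_\alpha$ therefore extends to $X_{\alpha+1}$. We conclude by transfinite induction.

$(ii)$: Let $\kappa$ be a regular cardinal such that all objects of $\Scal$ are $\kappa$-compact. Define a continuous chain by letting $X_0 = X$ and letting $X_{\alpha+1}$ be the cofibre of $\coprod S \to X_\alpha$, where the coproduct runs over all maps $S \to X_\alpha$ with $S \in \Scal$. Then $X_\kappa \in \Scal\Perp{0}$. The objects $\fib(X \to X_\alpha)$ form a continuous chain starting with zero whose consecutive cofibres are coproducts of objects of $\Scal$, so $(i)$ applies to it.
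\end{proof}

\subsection{Diagrams indexed by finite sets}
Let $A$ be a set and $P = \Fin(A)$ the poset of its finite subsets. If $A$ is a directed poset, we can choose a monotone cofinal map $\Fin(A) \to A$ by induction on cardinality. Thus every object of $\Tcal$ is the colimit of a diagram $\Fin(A) \to \Tcal^\cpt$ for some $A$. For a diagram $X: P \to \Tcal$, a subset $S \subseteq A$, and $s \in P$, put
$$X_S = \colim_{t \in \Fin(S)} X_t \qquad\text{and}\qquad L_sX = \colim_{t \subsetneq s} X_t.$$
The second colimit is finite, so it is compact if $X$ has compact values.

Suppose that $Q \subseteq P$ is downward closed and $s$ is minimal in $P \setminus Q$. The nerve of $Q \cup \{s\}$ is obtained from that of $Q$ by attaching a cone on the nerve of $\{t \mid t \subsetneq s\}$. This has two familiar consequences.
\begin{enumerate}
\item[(R1)] The $\infty$-category of diagrams on $Q \cup \{s\}$ is equivalent to that of diagrams $X$ on $Q$ equipped with an object $X_s$ and a map $L_sX \to X_s$.
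\item[(R2)] The cofibre of $\colim_Q X \to \colim_{Q \cup \{s\}} X$ is $X_s/L_sX$, see \cite[Proposition 4.4.2.2]{HTT}.
\end{enumerate}
We fix a well-ordering of $P$ which extends the inclusion. By (R1), diagrams, their morphisms, and homotopies between those can be constructed along it one element at a time. The next lemma is a version of the usual reindexing of morphisms of ind-objects.

\begin{lemma}\label{reindex}
Let $F: P \to \Tcal^\cpt$ and $Z: P \times P \to \Tcal$ be diagrams. Put $Z^\infty_s = \colim_{t \in P} Z(s,t)$, and put $Z^h_s = Z(s,h(s))$ for a monotone map $h: P \to P$. Then any morphism of diagrams $v: F \to Z^\infty$ factors through $Z^h \to Z^\infty$ for some $h$.
\end{lemma}
\begin{proof}
Suppose that over $Q$ we have constructed $h$, a morphism $u: F \to Z^h$, and a homotopy between $v$ and the composite $F \to Z^h \to Z^\infty$. Let $s$ be the next element, and let $t_0$ be the union of the finitely many sets $h(r)$ with $r \subsetneq s$. For $t \supseteq t_0$, the maps $L_sF \to L_sZ^h \to Z(s,t)$ make $Z(s,t)$ into a directed system under $L_sF$, with colimit $Z^\infty_s$. The given homotopy makes $v_s: F_s \to Z^\infty_s$ into a map under $L_sF$. The space of maps from $F_s$ under $L_sF$ is a fibre of $\Map(F_s,-) \to \Map(L_sF,-)$, and both $F_s$ and $L_sF$ are compact. Hence
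$$\colim_{t \supseteq t_0}\Map_{L_sF/}(F_s,Z(s,t)) \simeq \Map_{L_sF/}(F_s,Z^\infty_s).$$
We can therefore find $t \supseteq t_0$, a map $u_s: F_s \to Z(s,t)$ under $L_sF$, and a homotopy under $L_sF$ between its image and $v_s$. Putting $h(s) = t$, this is by (R1) an extension of our data to $Q \cup \{s\}$.
\end{proof}

Given a monotone map $g: P \to P$ with $s \subseteq g(s)$ for all $s$, we call a set $S \subseteq A$ \emph{$g$-closed} if $g(s) \subseteq S$ for all $s \in \Fin(S)$. The $g$-closure of an arbitrary set $S$ is the union of all $g^n(s)$ with $n \geq 0$ and $s \in \Fin(S)$. It has cardinality at most $|S| + \aleph_0$, and its formation commutes with directed unions. The following is the key step of this section.

\begin{prop}\label{closed}
Let $(\Wcal,\Ucal)$ be a homotopically smashing torsion pair and $F: P \to \Tcal^\cpt$ a diagram with $F_A \in \Wcal$. Then there is a map $g$ as above such that $F_S$ and $F_{S'}/F_S$ belong to $\Wcal$ for all $g$-closed sets $S \subseteq S' \subseteq A$.
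\end{prop}
\begin{proof}
We first construct a morphism of diagrams $V \to F$ such that $V_s/L_sV \in \Wcal$ and $F_s/V_s \in \Ucal$ for all $s$. Suppose this is done for the predecessors of $s$. Let $X$ be the cofibre of $L_sV \to L_sF \to F_s$, choose a triangle $W \to X \to U \to W[1]$ with $W \in \Wcal$ and $U \in \Ucal$, and put $V_s = F_s \times_X W$. We obtain a factorization $L_sV \to V_s \to F_s$ with $V_s/L_sV \cong W$ and $F_s/V_s \cong U$, as required.

Let $S \subseteq S'$ be any subsets of $A$. Adding the elements of $\Fin(S') \setminus \Fin(S)$ to $\Fin(S)$ one at a time, we see from (R2) and Lemma~\ref{eklof}(i) that $V_{S'}/V_S \in \Wcal$. In the same way, $V_S \in \Wcal$.

Put $G = F/V$. As $\Ucal$ is closed under directed colimits, we have $G_A \in \Ucal$, and so the map $F_A \to G_A$ is zero. Equivalently, the morphism from $F$ to the constant diagram with value $G_A$ is zero. Consider $Z(s,t) = \fib(F_s \to G_{s \cup t})$. Then $Z^\infty$ is the fibre of the morphism just mentioned, and so $Z^\infty \to F$ has a section. By Lemma~\ref{reindex}, already $Z^h \to F$ has a section for some $h$. Setting $g(s) = s \cup h(s)$, this says that the composite
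$$F \to G \to G \circ g$$
is zero as a morphism of diagrams.

Now let $S \subseteq S'$ be $g$-closed. Then $g$ restricts to a cofinal self-map of $\Fin(S)$ and of $\Fin(S')$. Therefore, the exact functors $X \mapsto X_S$ and $X \mapsto X_{S'}/X_S$ send $G \to G \circ g$ to an isomorphism, and hence send $F \to G$ to zero. It follows that $F_S$ is a direct summand of $V_S$ and $F_{S'}/F_S$ is a direct summand of $V_{S'}/V_S$.
\end{proof}

\subsection{Definability}
The passage from countable type to definability follows the idea of Bazzoni and Herbera \cite{BH08}. We use Emmanouil's theorem \cite{Emm96}: a tower $(A_n)$ of abelian groups is Mittag-Leffler if and only if $\varprojlim^1 A_n^{(\omega)} = 0$.

\begin{lemma}\label{uniform}
Let $\Ucal \subseteq \Tcal$ be closed under products and directed colimits, and let $W = \colim F_n$ be a countable object in $\Perp{0}\Ucal$. Then for each $n$ there is $m \geq n$ such that the following holds for all $X \in \Def(\Ucal)$:
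\begin{enumerate}
\item[(a)] the map $\Hom(F_m,X) \to \Hom(F_n,X)$ is zero,
\item[(b)] the image of $\Hom(F_l,X[-1]) \to \Hom(F_n,X[-1])$ is the same for all $l \geq m$.
\end{enumerate}
In particular, $W \in \Perp{0}\Def(\Ucal)$.
\end{lemma}
\begin{proof}
Fix $n$. Both conditions persist when $m$ is increased, so we can treat them separately. We begin with $X \in \Ucal$.

If no $m$ works for (a), choose for each $m \geq n$ a map $x_m: F_m \to U_m$ with $U_m \in \Ucal$ whose restriction to $F_n$ is non-zero. The object $U = \colim_r \prod_{m \geq r}U_m$ lies in $\Ucal$, and $\Hom(F_l,U) = \prod_m \Hom(F_l,U_m)/\bigoplus_m \Hom(F_l,U_m)$. The restrictions of $(x_m)_{m \geq l}$ to $F_l$ define an element of $\varprojlim_l \Hom(F_l,U)$ with a non-zero $n$-th component. This contradicts \eqref{milnor}.

If no $m$ works for (b), choose for each $m$ an object $U_m \in \Ucal$ witnessing this, and put $U = \prod_m U_m$. The tower $\Hom(F_l,U[-1])$ is then not Mittag-Leffler. By Emmanouil's theorem and \eqref{milnor}, we get $\Hom(W,U^{(\omega)}) \neq 0$, although $U^{(\omega)} \in \Ucal$.

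It remains to see that both conditions have the form \eqref{definable}, so that they pass to $\Def(\Ucal)$. This is clear for (a). For (b), let $a: F_n \to F_m$ be the transition map and let $c: C \to F_n$ be the fibre of $F_n \to F_l$. The image of $\Hom(F_l,X[-1])$ is the kernel of $\Hom(c,X[-1])$. It thus equals the image of $\Hom(F_m,X[-1])$ if and only if $\Hom(ac,X[-1]) = 0$. The last claim now follows from \eqref{milnor}.
\end{proof}

\begin{theorem}\label{countable}
Let $(\Wcal,\Ucal)$ be a homotopically smashing torsion pair in $\Tcal$, for example a smashing co-t-structure. Let $\Scal$ be a representative set of the countable objects in $\Wcal$. Then:
\begin{enumerate}
\item[(i)] $\Ucal = \Scal\Perp{0}$,
\item[(ii)] $\Ucal$ is definable,
\item[(iii)] any map from a compact object to $W \in \Wcal$ factors through a map $W' \to W$ with $W' \in \Scal$ and $W/W' \in \Wcal$.
\end{enumerate}
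\end{theorem}
\begin{proof}
$(i)$: It suffices to show that each $W \in \Wcal$ lies in $\Perp{0}(\Scal\Perp{0})$. Write $W = F_A$ for a diagram $F: \Fin(A) \to \Tcal^\cpt$ and argue by induction on $\lambda = |A|$. If $A$ is countable, then so is $W$. Otherwise, take $g$ from Proposition~\ref{closed}, enumerate $A$ by $\lambda$, and let $S_\alpha$ be the $g$-closure of the first $\alpha$ elements. Then $(F_{S_\alpha})_{\alpha \leq \lambda}$ is a continuous chain ending with $W$, and $|S_\alpha| < \lambda$ for $\alpha < \lambda$. The objects $F_{S_0}$ and
$$F_{S_{\alpha+1}}/F_{S_\alpha} \cong \colim_{s \in \Fin(S_{\alpha+1})} F_s/F_{s \cap S_\alpha}$$
belong to $\Wcal$, and hence to $\Perp{0}(\Scal\Perp{0})$ by the induction hypothesis. Lemma~\ref{eklof}(i) finishes the step.

$(ii)$: By Lemma~\ref{uniform} and $(i)$, we have $\Def(\Ucal) \subseteq \Scal\Perp{0} = \Ucal$.

$(iii)$: Write $W = F_A$ and take $g$ from Proposition~\ref{closed}. The given map factors through $F_s$ for some finite $s$. We let $W' = F_S$, where $S$ is the $g$-closure of $s$.
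\end{proof}

\subsection{Silting objects}
Following \cite{PV18}, an object $T \in \Tcal$ is \emph{silting} if $(T\Perp{>0},T\Perp{\leq 0})$ is a t-structure. In that case,
\begin{equation}\label{criterion}
T \in T\Perp{>0}, \qquad T\Perp{\Zbb} = 0, \qquad\text{and}\qquad T\Perp{>0} \text{ is closed under coproducts}.
\end{equation}
In the derived category of a Grothendieck category, these three conditions conversely imply that $T$ is silting \cite[Proposition 4.13]{PV18}. The heart of the t-structure is $\Hcal_T = T\Perp{\neq 0}$. A silting object is \emph{tilting} if all coproducts of its copies lie in $\Hcal_T$, and it is \emph{decent} \cite{Hrb22} if even $\Def(T) \subseteq \Hcal_T$. It is of \emph{finite type} (resp.\ of \emph{countable type}) if $T\Perp{>0} = \Scal\Perp{0}$ for a set $\Scal$ of compact (resp.\ countable) objects.

Dually, $C$ is \emph{cosilting} if $(\Perp{\leq 0}C,\Perp{>0}C)$ is a t-structure. We normalize its heart to be $\Hcal_C = \Perp{\neq 0}C$. A cosilting object is \emph{cotilting} if all products of its copies lie in $\Hcal_C$, and it is of \emph{cofinite type} if $\Perp{>0}C = \Scal\Perp{0}$ for a set $\Scal$ of compact objects. Two silting or two cosilting objects are \emph{equivalent} if their t-structures coincide.

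\begin{cor}\label{silting-def}
Every silting object $T \in \Tcal$ is of countable type, and its silting class $T\Perp{>0}$ is definable.
\end{cor}
\begin{proof}
By Lemma~\ref{eklof}(ii) applied to $\{T[-i] \mid i>0\}$, the class $T\Perp{>0}$ is the right hand class of a co-t-structure. It is smashing by \eqref{criterion}, so Theorem~\ref{countable} applies.
\end{proof}

\section{Co-t-structures and locally finitely presented hearts}
\subsection{Character duality}
The \emph{dual} of $\Tcal$ is $\Tcal^\vee = \Ind((\Tcal^\cpt)^\op)$. We write $(-)^*$ for the tautological duality between the compact objects of $\Tcal$ and $\Tcal^\vee$, in either direction. There is a pairing $\otimes$ of $\Tcal$ and $\Tcal^\vee$ with values in spectra, which preserves colimits in each variable and satisfies $X \otimes F^* \simeq \map(F,X)$ and $F \otimes Y \simeq \map(F^*,Y)$ for $F \in \Tcal^\cpt$.

For an abelian group $M$, put $M^+ = \Hom_\Zbb(M,\Qbb/\Zbb)$. Composing the pairing with the Brown--Comenetz duality of spectra and taking representing objects, we obtain exact contravariant functors $(-)^+$ between $\Tcal$ and $\Tcal^\vee$ such that
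\begin{equation}\label{adj}
\Hom(Y,X^+) \cong \pi_0(X \otimes Y)^+ \cong \Hom(X,Y^+).
\end{equation}
In particular, for a compact object $F$ and any object $X$ of either category we have
\begin{equation}\label{cptdual}
\Hom(F^*,X^+) \cong \Hom(F,X)^+.
\end{equation}
Thus $(-)^+$ is conservative. The functor $\pi_0(X \otimes -)$ is a directed colimit of functors represented by compact objects, so it kills phantom maps, and $X^+$ is therefore pure-injective in the sense of \cite{Kr00}. If $\Tcal = \D(\Mod R)$, then $\Tcal^\vee = \D(\lMod R)$ and $(-)^+$ is the usual character duality. See also \cite[\S 2]{AHH21} and \cite{BW}.

If $\Ucal \subseteq \Tcal$ is defined by $\Phi$ as in \eqref{definable}, let $\Ucal^\vee \subseteq \Tcal^\vee$ be defined by $\{f^* \mid f \in \Phi\}$. By \eqref{cptdual},
$$X \in \Ucal \iff X^+ \in \Ucal^\vee \qquad\text{and}\qquad Y \in \Ucal^\vee \iff Y^+ \in \Ucal.$$
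Hence $\Ucal \mapsto \Ucal^\vee$ is a well-defined bijection between the definable subcategories of $\Tcal$ and $\Tcal^\vee$. Moreover, $\Ucal$ is closed under $[1]$ and extensions if and only if $\Ucal^\vee$ is closed under $[-1]$ and extensions. By \cite[Proposition 4.5]{AMV17}, a definable subcategory with the latter two properties is the right hand class of a t-structure.

\subsection{Towers of compact objects}\label{ss-towers}
In this and the next subsection, we fix a definable subcategory $\Ucal \subseteq \Tcal$ closed under $[1]$ and extensions. We write $\Dcal = \Tcal^\vee$ and equip it with the t-structure for which $\Dcal^{\geq 0} = \Ucal^\vee$. Let $\tau^{\leq 0}$ and $\tau^{>0}$ be the truncations, $\Gcal = \Dcal^{\leq 0} \cap \Dcal^{\geq 0}$ the heart, and $H^0: \Dcal \to \Gcal$ the cohomological functor.

Both $\Dcal^{\leq 0}$ and $\Dcal^{\geq 0}$ are closed under directed colimits. Consequently, the truncations and $H^0$ preserve directed colimits, and directed colimits in $\Gcal$ are computed in $\Dcal$ and are exact. Each object of $\Gcal$ is a directed colimit of objects $H^0K$ with $K$ compact, so $\Gcal$ is a Grothendieck category.

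Call a map $f: K \to K'$ in $\Dcal^\cpt$ \emph{connective} if it factors through an object of $\Dcal^{\leq 0}$. This is equivalent to $\tau^{>0}f = 0$, and also to $\Hom(f,\Dcal^{\geq 1}) = 0$. As $\Dcal^{\geq 1} = (\Ucal[1])^\vee$, we obtain from \eqref{cptdual} that
\begin{equation}\label{connective}
f \text{ is connective} \iff \Hom(f^*,\Ucal[1]) = 0.
\end{equation}
Since $\Ucal[1]$ is definable, it is defined by the duals of the connective maps.

\begin{dfn}
A tower $\cdots \to K_1 \to K_0$ in $\Dcal^\cpt$ is \emph{admissible} if for each $n$ some transition map $K_m \to K_n$ is connective, and the tower $(H^0K_n)$ is Mittag-Leffler in $\Gcal$.
\end{dfn}

\begin{lemma}\label{admissible}
A tower $(K_n)$ in $\Dcal^\cpt$ is admissible if and only if $\colim K_n^* \in \Perp{0}(\Ucal[1])$.
\end{lemma}
\begin{proof}
By Lemma~\ref{uniform} applied to $\Ucal[1]$, together with \eqref{milnor} and \eqref{connective}, the colimit lies in $\Perp{0}(\Ucal[1])$ if and only if each $K_n$ receives a connective transition map and the tower $\Hom(K_n^*,U)$ is Mittag-Leffler for all $U \in \Ucal$. We may thus assume the condition on connective maps, which says that $(\tau^{>0}K_n)$ is pro-zero, and compare the two Mittag-Leffler conditions.

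Call a sequence $A_0 \to A_1 \to \cdots$ of abelian groups \emph{stationary} if for each $n$ the kernels of $A_n \to A_m$ are eventually constant. A sequence is stationary if and only if its character dual is Mittag-Leffler, and a tower is Mittag-Leffler if and only if its character dual is stationary. By \eqref{cptdual}, the towers $\Hom(K_n^*,U)$ are therefore Mittag-Leffler for all $U \in \Ucal$ if and only if the sequences $\Hom(K_n,Y)$ are stationary for all $Y \in \Dcal^{\geq 0}$. For such $Y$ we have exact sequences
$$\Hom(\tau^{>0}K_n,Y) \to \Hom(K_n,Y) \to \Hom_\Gcal(H^0K_n,H^0Y) \to \Hom(\tau^{>0}K_n,Y[1]).$$
The outer terms are zero as ind-objects, so the middle map is an isomorphism of ind-objects. Being stationary is invariant under such isomorphisms, since the Mittag-Leffler property is invariant under isomorphisms of pro-objects. Our condition thus says that $\Hom_\Gcal(H^0K_n,N)$ is stationary for all $N \in \Gcal$. This holds if $(H^0K_n)$ is Mittag-Leffler, and the converse follows by taking for $N$ an injective cogenerator.
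\end{proof}

\subsection{The correspondence}
Recall that an object of a Grothendieck category is \emph{finitely generated} if it is not a directed union of proper subobjects. The category is \emph{locally finitely generated} (resp.\ \emph{locally finitely presented}) if it has a generating set of finitely generated (resp.\ finitely presented) objects.

\begin{theorem}\label{lfp}
In the setting of \S\ref{ss-towers}, the following are equivalent:
\begin{enumerate}
\item[(i)] $(\Perp{0}\Ucal,\Ucal)$ is a co-t-structure in $\Tcal$,
\item[(ii)] $\Gcal$ is locally finitely presented,
\item[(iii)] $\Gcal$ is locally finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i) \implies (ii)$: For an admissible tower $(L_n)$, let $M_n \subseteq H^0L_n$ be the eventual image of the maps $H^0L_m \to H^0L_n$. The induced maps $M_{n+1} \to M_n$ are epimorphisms.

We first show that the objects $M_0$ arising in this way generate $\Gcal$. Write $N \in \Gcal$ as a directed colimit of compact objects $K_i$, so that $N$ is the union of the images of $H^0K_i \to N$. Fix $i$. As $K_i$ is compact and $\colim_j \tau^{>0}K_j = 0$, some transition map $f: K_i \to K_j$ is connective. By $(i)$, there is a triangle $W \to K_i^* \to U[1] \to W[1]$ with $W \in \Perp{0}(\Ucal[1])$ and $U \in \Ucal$, and $f^*$ factors through $W$ by \eqref{connective}. Theorem~\ref{countable}(iii) shows that $f^*$ even factors through a countable object $\colim L_n^*$ of $\Perp{0}(\Ucal[1])$. Since $K_j^*$ is compact, we can arrange that $L_0 = K_j$ and that the first map of this factorization is the canonical one. The tower $(L_n)$ is admissible by Lemma~\ref{admissible}, and $f$ factors through every $L_n \to L_0$. Hence $H^0f$ lands in $M_0$, and the image of $H^0K_i \to N$ is contained in that of $M_0 \to N$.

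Now fix an admissible tower $(L_n)$. Passing to a subtower which retains $L_0$, we can assume that each $L_{n+1} \to L_n$ is connective and that $M_n$ is the image of $H^0L_{n+1}$. Let us call a map $u: M' \to M$ in $\Gcal$ \emph{compact} if for any map from $M$ to a directed colimit $\colim N_i$ in $\Gcal$, its composite with $u$ factors through some $N_i$. Any map which factors through a compact map is compact. Consider the composite
$$q: L_{n+2} \to \tau^{\leq 0}L_{n+1} \to H^0L_{n+1} \to M_n,$$
whose first arrow lifts the transition map. Given $M_n \to \colim N_i$, its composite with $q$ factors through some $N_i$, because $L_{n+2}$ is a compact object. Applying $H^0$ and restricting to $M_{n+2}$, we see that the epimorphism $M_{n+2} \to M_n$ is compact. It follows that each $M_n$ is finitely generated. In particular, $\Gcal$ is locally finitely generated.

It remains to cover $M_0$ by a finitely presented object. Let $Z$ be the kernel of $M_4 \to M_0$. Then $M_0 = \colim M_4/Z'$, where $Z'$ runs over the finitely generated subobjects of $Z$. The compact map $M_2 \to M_0$ lifts to some $M_4/Z'$. The composite $M_4 \to M_2 \to M_4/Z'$ differs from the projection by a map whose image is a finitely generated subobject of $Z/Z'$. After enlarging $Z'$, the two maps agree, and so the projection $M_4 \to M = M_4/Z'$ is compact. For any directed system $(N_i)$, consider
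$$\colim \Hom(M,N_i) \to \Hom(M,\colim N_i).$$
This map is injective since $M$ is finitely generated. It is also surjective: a map $M \to \colim N_i$ lifts to a map $M_4 \to N_i$, and this lift vanishes on the finitely generated object $Z'$ once $i$ is increased. Thus $M$ is finitely presented, and it maps onto $M_0$.

$(ii) \implies (iii)$ is trivial.

$(iii) \implies (i)$: Call $Y \in \Dcal^{\leq 0}$ \emph{small} if $H^0Y$ is finitely generated. For any $Y \in \Dcal^{\leq 0}$ and any subobject $M \subseteq H^0Y$, the pullback $Y_M = Y \times_{H^0Y} M$ is an extension of $M$ by $\tau^{<0}Y$. So $Y_M \in \Dcal^{\leq 0}$ and $H^0Y_M = M$. By $(iii)$, the object $Y$ is the directed colimit of the small objects $Y_M$.

We claim that any map $K \to Y$ with $K$ compact and $Y$ small factors as
$$K \to Y' \to K' \to Y,$$
where $Y'$ is small, $K'$ is compact, and $H^0Y' \to H^0Y$ is an epimorphism. Indeed, write $Y$ as a directed colimit of compact objects $K_i$. Then also $Y = \colim \tau^{\leq 0}K_i$. For $i$ large enough, the given map factors through $\tau^{\leq 0}K_i$ and $H^0K_i \to H^0Y$ is an epimorphism. We take $K' = K_i$ and $Y' = (\tau^{\leq 0}K_i)_M$ for a large enough finitely generated $M$.

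Now let $f: K \to K_0$ be a connective map. It factors through $\tau^{\leq 0}K_0$, and hence through a small object $Y_0$. Iterating the claim, we obtain a tower
$$\cdots \to K_2 \to Y_1 \to K_1 \to Y_0 \to K_0$$
which receives compatible maps from $K$, and in which each $H^0Y_{n+1} \to H^0Y_n$ is an epimorphism. The maps $K_{n+1} \to K_n$ are connective, and for all $m>n$ the image of $H^0K_m$ in $H^0K_n$ equals that of $H^0Y_n$. Thus $(K_n)$ is admissible. By \eqref{milnor}, the map $f^*: K_0^* \to K^*$ factors through $\colim K_n^*$.

Let $\Scal$ be a representative set of the countable objects in $\Perp{0}(\Ucal[1])$. By Lemma~\ref{admissible}, we have shown that the dual of each connective map factors through an object of $\Scal$. As these duals define $\Ucal[1]$, we get $\Scal\Perp{0} = \Ucal[1]$, and Lemma~\ref{eklof}(ii) yields $(i)$.
\end{proof}

\begin{cor}\label{bijection}
The assignment $\Ucal \mapsto \Ucal^\vee$ on right hand classes is a bijection from the smashing co-t-structures in $\Tcal$ to the homotopically smashing t-structures in $\Tcal^\vee$ with a locally finitely presented heart.
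\end{cor}
\begin{proof}
By Theorem~\ref{countable}, applied in $\Tcal$ and in $\Tcal^\vee$, the right hand classes on both sides are definable. Now use Theorem~\ref{lfp}.
\end{proof}

\section{Character duals of silting objects}
\subsection{Discrete modules}
For $T \in \Tcal$, we equip $\Sfr = \End(T)$ with the \emph{compact topology} of \cite{Hrb22}. It has a base of open left ideals $\Ifr_f = \{s \in \Sfr \mid sf = 0\}$, indexed by the maps $f: F \to T$ with $F$ compact. A left $\Sfr$-module is \emph{discrete} if all its elements have open annihilators, and $\Disc\Sfr$ is the category of such modules. We do not require the topology to be complete or separated. For good and decent tilting complexes over a ring, the equivalence in the next theorem is \cite[Theorem 5.2]{Hrb22}.

\begin{theorem}\label{discrete}
Let $T \in \Tcal$ be any silting object and put $C = T^+$. Then:
\begin{enumerate}
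\item[(i)] $C$ is a pure-injective cosilting object in $\Tcal^\vee$, and $\Perp{>0}C = (T\Perp{>0})^\vee$. In particular, $T \mapsto T^+$ induces an injective map on equivalence classes.
\item[(ii)] The heart $\Hcal_C$ is locally finitely presented, and $\pi_0(T \otimes -)$ induces an equivalence $\Hcal_C \cong \Disc\Sfr$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{silting-def}, we can use the notation of \S\ref{ss-towers} with $\Ucal = T\Perp{>0}$.

$(i)$: By \eqref{adj}, we have $\Hom(Y,C[j]) \cong \Hom(T,Y^+[j])$. Hence $\Perp{>0}C = \Ucal^\vee = \Dcal^{\geq 0}$ and $\Perp{\Zbb}C = 0$. Since $T \in \Ucal$, we have $C \in \Dcal^{\geq 0}$, and so $\Dcal^{<0} \subseteq \Perp{\leq 0}C$. Conversely, let $Y \in \Perp{\leq 0}C$. The triangle $Y \to \tau^{\geq 0}Y \to (\tau^{<0}Y)[1] \to Y[1]$ shows that $\tau^{\geq 0}Y$ belongs to $\Perp{\leq 0}C \cap \Perp{>0}C = 0$. Thus $(\Perp{\leq 0}C,\Perp{>0}C) = (\Dcal^{<0},\Dcal^{\geq 0})$.

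$(ii)$: We have $\Hcal_C = \Gcal$, which is locally finitely presented by Theorem~\ref{lfp}. The functor $\theta = \pi_0(T \otimes -): \Dcal \to \lMod\Sfr$ is cohomological and preserves directed colimits. For $F \in \Tcal^\cpt$, the module $\theta(F^*) = \Hom(F,T)$ is discrete, and so all values of $\theta$ are discrete. Since $\theta(Y)^+ \cong \Hom(Y,C)$, the functor $\theta$ vanishes on $\Dcal^{<0}$ and on $\Dcal^{>0}$, but on no non-zero object of $\Gcal$. It follows that $\theta \cong \theta H^0$, and that $\theta: \Gcal \to \Disc\Sfr$ is exact and faithful and preserves coproducts.

We claim that for $N \in \Gcal$, every submodule of $\theta(N)$ has the form $\theta(N')$ for a subobject $N' \subseteq N$. As $\theta$ preserves sums of subobjects, it is enough to treat cyclic submodules. Every element of $\theta(N)$ comes from some $f \in \theta(F^*)$ via a map $F^* \to N$ with $F$ compact. As $\theta$ preserves images, we may therefore assume that $N = H^0F^*$ and that the submodule is $\Sfr f \subseteq \Hom(F,T)$.

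We have $T \in \Perp{0}(\Ucal[1])$. By Theorem~\ref{countable}(iii), the map $f$ factors as $F \to W \to T$, where $W = \colim F_n$ is countable and both $W$ and $T/W$ lie in $\Perp{0}(\Ucal[1])$. We can assume that $F = F_0$. Since $\Hom(T/W,T[1]) = 0$, every map $W \to T$ extends to an endomorphism of $T$. Thus $\Sfr f$ is the image of $\Hom(W,T) \to \Hom(F,T)$, which by \eqref{milnor} is the image of $\varprojlim \Hom(F_n,T)$. This tower is Mittag-Leffler by Lemma~\ref{uniform}. So $\Sfr f$ is the image of $\Hom(F_m,T) \to \Hom(F,T)$ for some $m$, and we can take for $N'$ the image of $H^0F_m^* \to H^0F^*$. This proves the claim.

Given a homomorphism $\theta(N_1) \to \theta(N_2)$, its graph equals $\theta(N')$ for some $N' \subseteq N_1 \oplus N_2$. The projection $N' \to N_1$ is an isomorphism because $\theta$ is exact and faithful. Hence $\theta$ is full. Its essential image is closed under coproducts and, by the claim, under submodules and quotients. It thus contains all the modules $\Sfr/\Ifr_f \cong \Sfr f$. Every discrete module is a quotient of a coproduct of these, so $\theta$ is an equivalence.
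\end{proof}

\subsection{Decent tilting objects}
We next extend \cite[Theorem 3.4]{Hrb22} from bounded complexes over a ring to all silting objects. The first implication is proved as there. In the converse, Postnikov towers replace the dimension shifting argument which relied on boundedness.

\begin{theorem}\label{decent}
Let $T \in \Tcal$ be a silting object, written as a directed colimit of compact objects $F_i$, and put $C = T^+$. The following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is decent,
\item[(ii)] $C$ is cotilting,
\item[(iii)] the inverse system $\Hom(F_i,T[-j])$ is pro-zero for each $j>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i) \implies (ii)$: For any set $I$, we have $C^I = (T^{(I)})^+$. Definable subcategories are closed under $(-)^{++}$, so $(C^I)^+ \in \Def(T) \subseteq T\Perp{\neq 0}$. By \eqref{adj}, this means that $C^I \in \Perp{\neq 0}C$.

$(ii) \implies (iii)$: Fix $j>0$ and put $A_i = \Hom(F_i,T[-j])^+ \cong \Hom(F_i^*,C[j])$. For any set $I$ we have $C^I \in \Hcal_C$, and therefore $\colim_i A_i^I \cong \pi_0(T \otimes C^I[j]) = 0$. Fix $i$ and take $I = A_i$. The tautological element of $A_i^I$ vanishes in some $A_{i'}^I$, which says that $A_i \to A_{i'}$ is zero.

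$(iii) \implies (i)$: Let $X \in \Def(T)$. Then $X \in T\Perp{>0}$ by Corollary~\ref{silting-def}. Put $E_i = \map(F_i,X)$. The vanishing of a transition map in $(iii)$ is a condition on $T$ of the form \eqref{definable}. Hence the system $\pi_jE_i = \Hom(F_i,X[-j])$ is pro-zero for each $j>0$, and all its derived limits vanish. By induction, $\holim_i \tau_{[1,n]}E_i = 0$ for all $n$, where the truncations are now those of spectra. Passing to the limit over $n$ gives $\holim_i \tau_{\geq 1}E_i = 0$. Thus $\map(T,X) \simeq \holim_i \tau_{\leq 0}E_i$ has no positive homotopy groups, that is, $X \in T\Perp{<0}$.
\end{proof}

In particular, whenever $T^+$ is cotilting, \cite[Proposition 2.7]{Hrb22} shows that $\Sfr$ is complete and separated and that $\Hcal_T$ is the category of right $\Sfr$-contramodules.

\subsection{Cosilting complexes}
Let $R$ be a ring. A \emph{silting complex} is a silting object of $\D(\Mod R)$ isomorphic to a bounded complex of projectives, and a \emph{cosilting complex} is a cosilting object of $\D(\lMod R)$ isomorphic to a bounded complex of injectives. The following contains the converse of \cite[Corollary 5.3]{Hrb22}. For Happel--Reiten--Smal\o{} hearts, local finite presentability was characterized by Parra, Saorín, and Virili \cite{PSV}.

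\begin{cor}\label{bounded}
The following are equivalent for a cosilting complex $C \in \D(\lMod R)$:
\begin{enumerate}
\item[(i)] $C$ is of cofinite type,
\item[(ii)] $\Hcal_C \cong \Disc\Sfr$ for a ring $\Sfr$ with a linear topology of left ideals,
\item[(iii)] $\Hcal_C$ is locally finitely presented,
\item[(iv)] $\Hcal_C$ is locally finitely generated.
\end{enumerate}
\end{cor}
\begin{proof}
If $(i)$ holds, then $C$ is equivalent to the character dual of a silting complex \cite[Theorem 3.3]{AHH21}, and Theorem~\ref{discrete} gives $(ii)$ and $(iii)$. Each of these implies $(iv)$.

Assume $(iv)$. The class $\Vcal = \Perp{>0}C$ is definable \cite[Proposition 3.10]{MV18}, and $\D^{\geq n} \subseteq \Vcal \subseteq \D^{\geq m}$ for some integers $m,n$, where we refer to the standard t-structure. Its dual $\Ucal \subseteq \D(\Mod R)$ then satisfies $\D^{\leq -n} \subseteq \Ucal \subseteq \D^{\leq -m}$. By Theorem~\ref{lfp}, it is the right hand class of a smashing co-t-structure. By \cite[Theorem 4.6]{AMV16}, every class with these two properties equals $T\Perp{>0}$ for a silting complex $T$. Silting complexes are of finite type \cite[Theorem 3.6]{MV18}, so $\Ucal = \Scal\Perp{0}$ for a set $\Scal$ of compact objects. Hence $\Vcal = \{F^* \mid F \in \Scal\}\Perp{0}$.
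\end{proof}

\section{Example: Silting objects which are not of finite type}
Fix a field $k$ and write $D = \Hom_k(-,k)$. In this section, $\D^{\leq n}$ and $\D^{\geq n}$ refer to the standard t-structure of the derived category at hand. We will glue a tilting object from infinitely many pieces whose homological dimensions grow. A compact object sees only finitely many of them, and the last one it sees will constrain it at all the earlier ones.

\subsection{The ringoid}
For each $i \geq 0$, choose a finite-dimensional $k$-algebra $B_i$ of global dimension exactly $i$. One can take the path algebra of a linearly oriented quiver with $i+1$ vertices modulo the square of its radical. The derived Nakayama functor $\nu = - \otimes^\mathbf{L}_{B_i} DB_i$ is an autoequivalence of $\D(\Mod{B_i})$ with inverse $\RHom_{B_i}(DB_i,-)$. Put
$$V_i = \nu^{-1}B_i \qquad\text{and}\qquad \Ecal_i = \nu^{-1}(\D^{\leq 0}).$$
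Then $\RHom(V_i,E) \cong \nu E$ and $\D^{\leq 0} \subseteq \Ecal_i \subseteq \D^{\leq i}$. Moreover, $H^iV_i = \Ext^i_{B_i}(DB_i,B_i) \neq 0$. Indeed, since $\Ext^{i+1}$ vanishes, $\Ext^i$ between any two finite-dimensional modules is a quotient of a direct sum of copies of this space. We represent $V_i$ by a bounded complex of finite-dimensional modules.

Put $A_n = B_0 \times \cdots \times B_n$. Let $\Lambda$ be the $k$-linear category with objects $0,1,2,\ldots$ and
$$\Lambda(n,m) = \begin{cases} A_n & n<m, \\ k & n=m, \\ 0 & n>m. \end{cases}$$
For $n<m<l$, the composite of $a \in \Lambda(n,m)$ and $b \in \Lambda(m,l)$ is $\bar{b}a$, where $\bar b$ is the projection of $b$ to $A_n$. Right $\Lambda$-modules are the contravariant additive functors on $\Lambda$. The projective module $P_n = \Lambda(-,n)$ is finite-dimensional, and its top $S_n$ is the one-dimensional module supported at $n$.

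Let $\Bcal = \prod_{i \geq 0}\Mod{B_i}$, so that $\D(\Bcal) = \prod_i \D(\Mod{B_i})$. We view $B_i$, $A_n$, and $V_i$ as objects of this product by extending them by zero, and we put $V = (V_i)_i$ and $\Ecal = \prod_i \Ecal_i$. Define a functor
$$\rho: \Bcal \to \Mod\Lambda, \qquad (\rho E)(n) = E_0 \oplus \cdots \oplus E_n,$$
where $a \in \Lambda(n,m)$ acts by the projection $(\rho E)(m) \to (\rho E)(n)$ followed by right multiplication by $a$. This functor is exact and preserves coproducts. The induced functor $\rho: \D(\Bcal) \to \D(\Mod\Lambda)$ therefore has a right adjoint $\gamma$. We complete the counit to a triangle
\begin{equation}\label{counit}
\rho\gamma X \to X \to \widehat{X} \to \rho\gamma X[1].
\end{equation}
The element $1 \in A_n = (\rho A_n)(n)$ defines a map $P_n \to \rho A_n$. It is bijective at the objects $m<n$ and injective at $n$, so we get an exact sequence
\begin{equation}\label{Mn}
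0 \to P_n \to \rho A_n \to M_n \to 0,
\end{equation}
in which $M_n(m) = 0$ for $m<n$.

\begin{lemma}\label{rho}
\begin{enumerate}
\item[(i)] The functor $\rho: \D(\Bcal) \to \D(\Mod\Lambda)$ is fully faithful.
\item[(ii)] We have $\gamma(\D^{\leq 0}) \subseteq \D^{\leq 1}$, and $\gamma X = 0$ whenever $X(m) = 0$ for all large $m$.
\item[(iii)] We have $\RHom(M_n[-1],X) \cong \widehat{X}(n)$ for all $X$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m \geq i$, regard the unit $1_i$ of $B_i$ as an element of $A_m = \Lambda(m,m+1)$. Evaluating at each object shows that $\rho B_i$ is the direct limit of the sequence $P_i \to P_{i+1} \to \cdots$ whose maps are given by $1_i$. Hence
$$(\gamma X)_i \cong \RHom(\rho B_i,X) \cong \holim\big(\cdots \xrightarrow{1_i} X(i+1) \xrightarrow{1_i} X(i)\big),$$
which gives $(ii)$. For $X = \rho E$, the maps in this tower are the projections onto the summand $E_i$. So the unit $E \to \gamma\rho E$ is an isomorphism, which is $(i)$.

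By $(i)$, the map $\RHom(\rho A_n,\rho E) \to \RHom(P_n,\rho E)$ is an isomorphism, both sides being $E_0 \oplus \cdots \oplus E_n$. Thus $\RHom(M_n,\rho E) = 0$. Also by $(i)$, we have $\gamma\widehat{X} = 0$, and so $\RHom(\rho A_n,\widehat{X}) = 0$. Using \eqref{counit} and then \eqref{Mn}, we obtain $\RHom(M_n[-1],X) \cong \RHom(M_n[-1],\widehat{X}) \cong \RHom(P_n,\widehat{X})$.
\end{proof}

\subsection{The tilting object}
We define
$$T = \Big(\rho V \oplus \bigoplus_{n \geq 0}M_n\Big)[-1] \in \D(\Mod\Lambda) \qquad\text{and}\qquad \Ucal = T\Perp{>0}.$$

\begin{prop}\label{tilting}
The object $T$ is a decent tilting object. The class $\Ucal$ consists of those $X$ which lie in a triangle $\rho E[-1] \to X \to X' \to \rho E$ with $E \in \Ecal$ and $X' \in \D^{\leq 0}$.
\end{prop}
\begin{proof}
By adjunction and Lemma~\ref{rho}(iii),
\begin{equation}\label{RHomT}
\RHom(T,X) \cong \prod_i \nu((\gamma X)_i)[1] \ \oplus\ \prod_n \widehat{X}(n).
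\end{equation}
So $X \in \Ucal$ if and only if $\gamma X \in \Ecal[-1]$ and $\widehat{X} \in \D^{\leq 0}$. In that case, \eqref{counit} is a triangle of the required form. Conversely, $\Ucal$ is closed under extensions and contains $\rho(\Ecal)[-1]$ by Lemma~\ref{rho}(i). It also contains each $X \in \D^{\leq 0}$, because then $\gamma X \in \D^{\leq 1} \subseteq \Ecal[-1]$, and consequently $\widehat{X} \in \D^{\leq 0}$ by \eqref{counit}. This proves the description of $\Ucal$.

The description shows that $\Ucal$ is closed under coproducts. Since $V$ and $A_n$ lie in $\Ecal$, it also shows, together with \eqref{Mn}, that $T \in \Ucal$. If $\RHom(T,X) = 0$, then $\gamma X$ and $\widehat{X}$ vanish, and so $X = 0$. Thus \eqref{criterion} holds and $T$ is silting.

Let $I$ be a set and $N = \bigoplus_n M_n^{(I)}$, so that $X = T^{(I)}$ equals $(\rho V^{(I)} \oplus N)[-1]$. At each object of $\Lambda$ only finitely many $M_n$ are non-zero, so $N = \prod_n M_n^{(I)}$. By \eqref{Mn} and Lemma~\ref{rho}, we have $\gamma(M_n^{(I)}) \cong A_n^{(I)}$. Since $\gamma$ preserves products, $(\gamma N)_i \cong \prod_{n \geq i}B_i^{(I)}$, which is a flat $B_i$-module. Therefore,
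$$\nu((\gamma X)_i)[1] \cong B_i^{(I)} \oplus \nu((\gamma N)_i)$$
is concentrated in degree zero. Furthermore, $\widehat{N}$ is the cone of a map of modules, so $\widehat{X} = \widehat{N}[-1] \in \D^{\geq 0}$. By \eqref{RHomT}, we get $X \in T\Perp{<0}$, and so $T$ is tilting.

Finally, each complex $T(n)$ has finite total dimension. Thus $T \cong DT'$ for the complex $T' = DT$ of left $\Lambda$-modules, and $\Hom(-,T[-j]) \cong DH^j(- \otimes^\mathbf{L}_\Lambda T')$. Write $T$ as a directed colimit of compact objects $F_i$ and let $j>0$. The spaces $H^j(F_i \otimes^\mathbf{L}_\Lambda T')$ are finite-dimensional, and their colimit vanishes because $\Hom(T,T[-j]) = 0$. So each of them is killed by some transition map. The dual system $\Hom(F_i,T[-j])$ is then pro-zero, and $T$ is decent by Theorem~\ref{decent}.
\end{proof}

Put $Q_n = S_n[-n-1]$. By Lemma~\ref{rho}(ii), we have $\widehat{Q_n} \cong Q_n \notin \D^{\leq 0}$, and so $Q_n \notin \Ucal$. The point of the construction is that no compact object can detect this.

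\begin{theorem}\label{ex-ringoid}
If $F \in \Perp{0}\Ucal$ is compact, then $\Hom(F,Q_n) = 0$ for all $n$. Consequently, the decent tilting object $T$ is not of finite type.
\end{theorem}
\begin{proof}
The class $\Ucal$ contains $\rho V_n[j]$ for all $j \geq -1$, so
\begin{equation}\label{bound}
\RHom(F,\rho V_n) \in \D^{\leq -2} \quad\text{for all } n.
\end{equation}
We prove by descending induction on $n$ that $\RHom(F,S_n) \in \D^{\leq -n-2}$, which gives the first claim. We can assume that $F$ is a bounded complex whose terms are finite direct sums of copies of $P_0,\ldots,P_r$ for some $r$. For $n>r$ we then have $\RHom(F,S_n) = 0$.

Let $n \leq r$, and let $Z_m$ be the part of $\rho V_n$ supported on the objects $0,\ldots,m$. These are subcomplexes, $Z_{n-1} = 0$, and $Z_m/Z_{m-1} \cong S_m \otimes_k V_n$ for $m \geq n$. For $m>n$, the induction hypothesis and $V_n \in \D^{\leq n}$ give
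$$\RHom(F,Z_m/Z_{m-1}) \cong \RHom(F,S_m) \otimes_k V_n \in \D^{\leq n-m-2} \subseteq \D^{\leq -3}.$$
As $\RHom(F,\rho V_n/Z_r) = 0$, we infer that $\RHom(F,\rho V_n/Z_n) \in \D^{\leq -3}$. Combined with \eqref{bound}, this yields
$$\RHom(F,S_n) \otimes_k V_n \cong \RHom(F,Z_n) \in \D^{\leq -2}.$$
Since $H^nV_n \neq 0$, the Künneth formula gives $\RHom(F,S_n) \in \D^{\leq -n-2}$, as desired.

If $\Ucal = \Scal\Perp{0}$ for a set $\Scal$ of compact objects, then the first claim gives $Q_0 \in \Ucal$, a contradiction.
\end{proof}

\subsection{Passing to a unital ring}
The objects of $\Ucal$ admit no common upper bound on their cohomology. Before adjoining a unit, we repair this by replacing $\Lambda$ with its Koszul dual. Let $\Gamma$ be the full subcategory of the homotopy category of $\D(\Mod\Lambda)$ on the objects $Q_n$, viewed as a ringoid.

\begin{lemma}\label{koszul}
There is a triangle equivalence $\D(\Mod\Lambda) \cong \D(\Mod\Gamma)$ which sends each $Q_n$ to the projective module $\Gamma(-,Q_n)$ and sends $\Ucal$ into $\D^{\leq 0}$.
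\end{lemma}
\begin{proof}
For $E \in \Bcal$ with finite-dimensional components, let $E_{\leq n}$ be the submodule of $\rho E$ supported on $0,\ldots,n$. Let $E'$ be the kernel of the multiplication map $\mu: (\rho E)(n) \otimes_k A_n \to E$ in $\Bcal$. The canonical map $(\rho E)(n) \otimes_k P_n \to E_{\leq n}$ is bijective at $n$ and agrees with $\rho\mu$ at the objects $m<n$. It is therefore surjective with kernel $E'_{\leq n-1}$. The radical of $P_n$ is $(A_n)_{\leq n-1}$. By induction, $S_n$ has a projective resolution of length at most $n$ whose term in degree $-j$ is a finite direct sum of copies of $P_{n-j}$.

It follows that $S_n$ is compact and that $\Ext^j(S_n,S_m) = 0$ unless $j = n-m$. The latter says that $\Hom(Q_n,Q_m[j]) = 0$ for $j \neq 0$. Each $P_n$ has finite length, so the objects $Q_n$ generate $\D(\Mod\Lambda)$. A set of compact generators with no morphisms of non-zero degree induces an equivalence of the stated form, by the Rickard--Keller theorem \cite[\S 9.2]{Kel94}.

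Let $X \in \Ucal$. By Proposition~\ref{tilting} and the inclusions $\Ecal_i \subseteq \D^{\leq i}$, we have $X(m) \in \D^{\leq m+1}$, that is, $\RHom(P_m[-m-1],X) \in \D^{\leq 0}$. The resolution above shows that $Q_n$ is a finite iterated extension of objects $P_m[-m-1]$. Hence $\RHom(Q_n,X) \in \D^{\leq 0}$ for all $n$, which is the last assertion.
\end{proof}

We use Lemma~\ref{koszul} to view $T$, $\Ucal$, and $Q_n$ in $\D(\Mod\Gamma)$. Let $J = \bigoplus_{m,n}\Gamma(Q_m,Q_n)$, with orthogonal idempotents $e_n = \mathrm{id}_{Q_n}$, and let $R = k \oplus J$ be the algebra obtained by adjoining a unit. It has countable dimension over $k$. The category $\Mod\Gamma$ is the full subcategory of those $X \in \Mod R$ with $X = XJ$. The inclusion $j_!$ is exact, and so is its right adjoint $j^*X = XJ = \bigoplus_n Xe_n$. Both functors preserve coproducts. They induce an adjunction of the derived categories with $j^*j_! \cong \mathrm{id}$, and $j_!Q_n = e_nR$. We write $k$ also for the module $R/J$.

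\begin{theorem}\label{ex-ring}
The object $T_R = j_!T \oplus k[-1]$ is a silting object in $\D(\Mod R)$ which is not of finite type.
\end{theorem}
\begin{proof}
Put $\Ucal_R = T_R\Perp{>0}$. By adjunction, $X \in (j_!T)\Perp{>0}$ if and only if $j^*X \in \Ucal$. The resolution $0 \to \bigoplus_n e_nR \to R \to k \to 0$ gives a triangle
$$\RHom(k,X) \to X \to \prod_n Xe_n \to \RHom(k,X)[1].$$
If $j^*X \in \Ucal$, then the third term lies in $\D^{\leq 0}$ by Lemma~\ref{koszul}, and so $H^i\RHom(k,X) \cong H^iX$ for $i \geq 2$. Therefore,
$$\Ucal_R = \{X \in \D^{\leq 1} \mid j^*X \in \Ucal\}.$$
This class is closed under coproducts and contains $j_!\Ucal$, $k[-1]$, and $k$. In particular, it contains $T_R$. If $\RHom(T_R,X) = 0$, then $j^*X = 0$, and the triangle gives $X \cong \RHom(k,X) = 0$. By \eqref{criterion}, the object $T_R$ is silting.

Since $Q_0 \notin \Ucal$, we have $e_0R \notin \Ucal_R$. It thus suffices to show that $\Hom(F,e_0R) = 0$ for every compact $F \in \Perp{0}\Ucal_R$. Put $\varepsilon_n = e_0 + \cdots + e_n$. The ring $R$ is the increasing union of its unital subrings $\varepsilon_nR\varepsilon_n \times k(1-\varepsilon_n)$. A bounded complex of finitely generated projective modules is given by finitely many matrices, so $F$ is induced from one of these subrings. Hence
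$$F \cong j_!F' \oplus \bigoplus_{t=1}^{r}(1-\varepsilon_n)R[d_t]$$
for a compact object $F' \in \D(\Mod\Gamma)$ and some integers $d_t$. As $j_!\Ucal \subseteq \Ucal_R$, we have $F' \in \Perp{0}\Ucal$. Theorem~\ref{ex-ringoid} then gives $\Hom(j_!F',e_0R) \cong \Hom(F',Q_0) = 0$. As $k \in \Ucal_R$ and $\Hom((1-\varepsilon_n)R,k) \neq 0$, none of the integers $d_t$ is zero. The module $(1-\varepsilon_n)R$ is projective, so the remaining summands admit no non-zero map to $e_0R$ either.
\end{proof}

\begin{rmk}
By Theorem~\ref{discrete}, the object $T_R^+$ is a pure-injective cosilting object in $\D(\lMod R)$ with a locally finitely presented heart. It is not of cofinite type, since otherwise the dual class $\Ucal_R$ would be the orthogonal of a set of compact objects. So boundedness cannot be dropped from Corollary~\ref{bounded}. In the same way, Theorem~\ref{decent} shows that $T^+$ is a cotilting object in $\D(\lMod\Lambda)$ which is dual to a decent tilting object and is not of cofinite type, in contrast with \cite[Corollary 3.6]{Hrb22}. We do not claim that $T_R$ is tilting, and we do not know whether a \emph{tilting} object over a unital ring can fail to be of finite type.
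\end{rmk}

\begin{thebibliography}{AMV17}
\bibitem[AH19]{AH19} L.~Angeleri Hügel, \emph{Silting objects}, Bull. Lond. Math. Soc. \textbf{51} (2019).
\bibitem[AHH21]{AHH21} L.~Angeleri Hügel and M.~Hrbek, \emph{Parametrizing torsion pairs in derived categories}, Represent. Theory \textbf{25} (2021).
\bibitem[AMV16]{AMV16} L.~Angeleri Hügel, F.~Marks, and J.~Vitória, \emph{Silting modules}, Int. Math. Res. Not. IMRN (2016), no.~4.
\bibitem[AMV17]{AMV17} L.~Angeleri Hügel, F.~Marks, and J.~Vitória, \emph{Torsion pairs in silting theory}, Pacific J. Math. \textbf{291} (2017).
\bibitem[BH08]{BH08} S.~Bazzoni and D.~Herbera, \emph{One dimensional tilting modules are of finite type}, Algebr. Represent. Theory \textbf{11} (2008).
\bibitem[BŠ07]{BS07} S.~Bazzoni and J.~Šťovíček, \emph{All tilting modules are of finite type}, Proc. Amer. Math. Soc. \textbf{135} (2007).
\bibitem[BW22]{BW} I.~Bird and J.~Williamson, \emph{Duality pairs, phantom maps, and definability in triangulated categories}, arXiv:2202.08113.
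\bibitem[Bon22]{Bon22} M.~V. Bondarko, \emph{On perfectly generated weight structures and adjacent t-structures}, Math. Z. \textbf{300} (2022).
\bibitem[BHM22]{BHM} S.~Breaz, M.~Hrbek, and G.~C. Modoi, \emph{Silting, cosilting, and extensions of commutative rings}, arXiv:2204.01374.
\bibitem[Emm96]{Emm96} I.~Emmanouil, \emph{Mittag-Leffler condition and the vanishing of $\varprojlim^1$}, Topology \textbf{35} (1996).
\bibitem[Hrb22]{Hrb22} M.~Hrbek, \emph{Topological endomorphism rings of tilting complexes}, arXiv preprint, May 2022.
\bibitem[HNŠ22]{HNS} M.~Hrbek, T.~Nakamura, and J.~Šťovíček, \emph{Tilting complexes and codimension functions over commutative noetherian rings}, arXiv:2207.01309.
\bibitem[Kel94]{Kel94} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. École Norm. Sup. (4) \textbf{27} (1994).
\bibitem[Kra00]{Kr00} H.~Krause, \emph{Smashing subcategories and the telescope conjecture -- an algebraic approach}, Invent. Math. \textbf{139} (2000).
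\bibitem[Kra05]{Kr05} H.~Krause, \emph{Cohomological quotients and smashing localizations}, Amer. J. Math. \textbf{127} (2005).
\bibitem[Lak20]{Lak20} R.~Laking, \emph{Purity in compactly generated derivators and t-structures with Grothendieck hearts}, Math. Z. \textbf{295} (2020).
\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol. 170, Princeton University Press, 2009.
\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem[MV18]{MV18} F.~Marks and J.~Vitória, \emph{Silting and cosilting classes in derived categories}, J. Algebra \textbf{501} (2018).
\bibitem[NSZ19]{NSZ19} P.~Nicolás, M.~Saorín, and A.~Zvonareva, \emph{Silting theory in triangulated categories with coproducts}, J. Pure Appl. Algebra \textbf{223} (2019).
\bibitem[PSV19]{PSV} C.~E. Parra, M.~Saorín, and S.~Virili, \emph{Locally finitely presented and coherent hearts}, arXiv:1908.00649.
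\bibitem[PV18]{PV18} C.~Psaroudakis and J.~Vitória, \emph{Realisation functors in tilting theory}, Math. Z. \textbf{288} (2018).
\bibitem[SŠ23]{SS23} M.~Saorín and J.~Šťovíček, \emph{t-Structures with Grothendieck hearts via functor categories}, Selecta Math. (N.S.) \textbf{29} (2023).
\bibitem[Šar18]{Sar18} J.~Šaroch, \emph{Approximations and Mittag-Leffler conditions -- the tools}, Israel J. Math. \textbf{226} (2018).
\bibitem[ŠŠ08]{SaSt08} J.~Šaroch and J.~Šťovíček, \emph{The countable telescope conjecture for module categories}, Adv. Math. \textbf{219} (2008).
\bibitem[ŠP16]{SP16} J.~Šťovíček and D.~Pospíšil, \emph{On compactly generated torsion pairs and the classification of co-t-structures for commutative noetherian rings}, Trans. Amer. Math. Soc. \textbf{368} (2016).
\bibitem[ŠT07]{ST07} J.~Šťovíček and J.~Trlifaj, \emph{All tilting modules are of countable type}, Bull. Lond. Math. Soc. \textbf{39} (2007).
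\end{thebibliography}
\end{document}
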